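\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry,hyperref}

\newcommand\set[1]{\llbracket #1\rrbracket}
\newcommand\n{\set{n}}
\newcommand\Sym[1]{\mathfrak{S}_{#1}}
\newcommand\cA{\mathcal{A}}
\newcommand\HH{\mathbb{H}}
\newcommand\UU{\mathbb{U}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title{Optimally Stable Multiresolution Analysis of Incomplete Rankings,\\ With or Without Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

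\begin{abstract}
Cl\'emen\c{c}on, Jakubowicz and Sibony split the functions on the rankings of $n$ items into components that localize the marginals on each subset of items. Their components are not orthogonal, and ties are not allowed. We prove that exactly one localized decomposition has mutually orthogonal scales, and we construct it. It carries an explicit wavelet basis, whose coefficients can be computed in $O(n^2\,n!)$ operations. The condition number of the Gram matrix of this basis is the smallest that any localized basis, or even any redundant localized system, can have. We compute it exactly: it is asymptotic to $\sqrt{2/3}\,(4/3)^n$, whereas every basis adapted to the original decomposition has condition number at least of order $2.618^n/n^2$. For any observation design made of subsets of at most $k$ items, the same basis is optimal up to a factor $k+1$. The decomposition and its optimality extend to rankings with ties, for which we determine all the consistent exchangeable reference measures that allow orthogonal scales.
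\end{abstract}

\section{Introduction}

A survey, a race or a search engine seldom produces an ordering of a whole catalog $\n=\{1,\dots,n\}$. What is recorded is a ranking of a few items, often with ties. If the preferences of a population follow a distribution $p$ on the rankings of $\n$, the data on a subset $A$ follow the marginal $M_Ap$, the law of the ranking induced on $A$. Such data are available for the subsets in some collection $\cA$, the observation design. Marginals on overlapping subsets share information, and one would like coordinates that separate what is shared from what is not.

For rankings without ties, Cl\'emen\c{c}on, Jakubowicz and Sibony \cite{CJS14} found such coordinates. Their main theorem is a decomposition of the space of real functions on the symmetric group,
\begin{equation}\label{eq:intro}
L(\Sym n)=\bigoplus_{A\subset\n}W_A,\qquad W_A\cap\ker M_A=\{0\},\qquad W_A\subset\ker M_B\ \text{ if }B\not\supset A,
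\end{equation}
where $W_\emptyset$ consists of the constants and $\dim W_A$ is the number of derangements of $A$. The marginal on $B$ thus depends on the components $W_A$ with $A\subset B$ and on no others. The cardinality $|A|$ is called the scale of $W_A$.

This theorem contains no information about norms. The decomposition is not orthogonal, even between different scales, so that discarding a small coefficient may change the function a great deal. This matters for estimation and for nonlinear approximation. The conditions in \eqref{eq:intro} do not determine the spaces $W_A$, however. The purpose of this article is to find the best choice, to determine how stable it is, and to allow ties.

\subsection{Main contributions}

We call \emph{distortion} of a basis the condition number of its Gram matrix, that is, the ratio of its Riesz bounds. For rankings without ties we prove the following.
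\begin{enumerate}
\item There is a decomposition \eqref{eq:intro} in which $W_A\perp W_B$ whenever $|A|\ne|B|$. It is unique, and it is given by a product formula (theorem \ref{thm:decomposition}).
\item It has an explicit basis $\Psi$ (theorem \ref{thm:onb}) with a fast transform (proposition \ref{prop:fast}).
\item For $n\ge3$, the distortion of $\Psi$ on the marginals of size at most $k$ is exactly
\begin{equation}\label{eq:strict}
\max_{1\le a\le k-1}\Big(1+\frac1a\Big)\binom{n+a}{a}\Big/\binom{2a}{a},
\end{equation}
and no localized basis or redundant localized system does better (theorem \ref{thm:optimal}). In particular, orthonormal localized bases do not exist. For $k=n$ the optimum is asymptotic to $\sqrt{2/3}\,(4/3)^n$. Every basis adapted to the decomposition of \cite{CJS14} has distortion at least of order $\varphi^{2n}/n^2$, where $\varphi$ is the golden ratio (proposition \ref{prop:old}).
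\item For \emph{every} design made of sets of size at most $k$, the distortion of $\Psi$ is within a factor $k+1$ of the best possible for that design (theorem \ref{thm:designs}). Up to constants depending on $k$, the optimum is the maximum degree of the design (proposition \ref{prop:degree}).
\end{enumerate}
With ties, the inner product requires a reference measure. For a one-parameter family of measures we obtain the decomposition, its uniqueness, the exact optimal distortion and the bound for all designs by the same proofs. We also show that no other consistent exchangeable measure of full support admits orthogonal scales (theorem \ref{thm:measures}).

\subsection{Related work}

The framework of \cite{CJS14} was developed in \cite{SCJ15,SCJ16}, where a wavelet transform algorithm is given for the original decomposition. The article \cite{SCJ16} points out that the lack of orthogonality rules out classical nonlinear approximation theory, and it lists ties among the directions for further research. It also considers the embedding by all linear extensions, which gives our spaces $H_A$ but is not localized, and the connection with card shuffling. Our spaces $W_A$ form the decomposition dual to the $H_A$'s. The semi-orthogonal wavelets on the real line \cite{Chui} provide a useful analogy.

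Without ties, two of our tools come from the theory of random-to-random shuffles. The orthogonal scale spaces appear in the work of Reiner, Saliola and Welker \cite{RSW}. The spectrum of the shuffles was found by Dieker and Saliola \cite{DS} and Lafreni\`ere \cite{Laf}, and the use of Jucys--Murphy elements is due to \cite{ABCCL,BCGS}. In the case without ties, lemma \ref{lem:exchange} below is a form of the commutation relation of \cite{DS}, and proposition \ref{prop:spectrum} follows from the eigenvalue formula of \cite{BCGS}. We give short direct proofs that also cover ties.

Those works build eigenvectors from a given basis of the kernel of the shuffle, which is our space $H_{\n}$. Its decomposition into irreducibles goes back to D\'esarm\'enien and Wachs \cite{DW}, see \cite{RSW}. The explicit bases of it that we know of are products of commutators and are not orthogonal \cite{Specht,RT,CJS14,CLZ}. Theorem \ref{thm:onb} gives an orthonormal one.

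Our reference measures are the ordered Chinese restaurant processes with parameters $(\alpha,\alpha)$, see \cite{PW}. Commutation relations for the associated chains on unlabeled objects are studied in \cite{RR,FR}. For exchangeable sequences, the orthogonality of scales is the Hoeffding decomposability of Peccati \cite{Pec}, and theorem \ref{thm:measures} is a counterpart for rankings of the characterization of two-color urns in \cite{EP}. The lower bound in theorem \ref{thm:designs} is in the spirit of the theory of optimal diagonal scaling \cite{vdS}.

\subsection{Outline of the paper}

Section \ref{sec:loc} defines localization and distortion. Section \ref{sec:dec} constructs the decomposition, and section \ref{sec:basis} constructs the wavelet basis and proves its optimality. Section \ref{sec:conclusion} lists what is left open. The Appendix states the facts from representation theory that we use and contains the more computational proofs.

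\section{Information localization}\label{sec:loc}

\subsection{Notations}

We write $\set j=\{1,\dots,j\}$ and $(t)_m=t(t+1)\cdots(t+m-1)$. For a partition $\mu$, $\mu_1$ is the length of its first row, $\mu'_i$ is the height of its $i$th column, and $S^\mu$ is the corresponding irreducible representation, of dimension $d_\mu$. The content $c(\square)$ of a box is its column index minus its row index. The Jucys--Murphy elements are the sums of transpositions $J_l=\sum_{a<l}(a\,l)$.

\subsection{Rankings, ties and marginals}

A \emph{ranking} on a set $A$ is an ordered partition of $A$ into nonempty blocks, the items of a block being tied. It is \emph{strict} if all blocks are singletons. Deleting the items outside $B\subset A$ from a ranking $\pi$ gives a ranking $\pi_{|B}$.

Fix $\alpha\in(0,1]$. To a ranking $\pi$ on $A$ with block sizes $s_1,\dots,s_r$ we give the weight
\begin{equation}\label{eq:nu}
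\nu_A(\pi)=\frac1{(\alpha)_{|A|}}\prod_{i=1}^r\alpha\,(1-\alpha)_{s_i-1},
\end{equation}
and we denote by $\Gamma(A)$ the support of $\nu_A$. For $\alpha=1$, $\nu_A$ is the uniform distribution on strict rankings, which is the setting of \cite{CJS14}. For $\alpha<1$, $\Gamma(A)$ is the set of all rankings with ties.

A new item can be inserted in $\pi$ in two kinds of \emph{slots}. It can join a block of size $s$, a slot to which we give weight $s-\alpha$. It can also form its own block in one of the $r+1$ gaps, each of weight $\alpha$. The weights add up to $|A|+\alpha$, and an insertion multiplies \eqref{eq:nu} by the weight of the slot divided by $|A|+\alpha$. Hence the $\nu_A$'s are probability distributions, and they are the marginals of $\nu=\nu_{\n}$.

Let $L=L^2(\Gamma(\n),\nu)$. We denote by $F_A\subset L$ the subspace of functions of $\sigma_{|A}$, and by $E_A$ the orthogonal projection onto $F_A$, which is a conditional expectation. Thus $E_AE_B=E_A$ for $A\subset B$. If $p=f\nu$, then $M_Ap=(E_Af)\nu_A$. Multiplication by $\nu$ therefore turns every statement about $E_A$ into one about the marginal operator $M_A$.

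The group $\Sym n$ acts isometrically on $L$ by relabeling the items: $(\tau f)(\sigma)=f(\tau^{-1}\sigma)$. We have $\tau E_A=E_{\tau(A)}\tau$, and a permutation that fixes $A$ pointwise acts trivially on $F_A$.

\subsection{Localized decompositions}

\begin{definition}
A decomposition $L=\bigoplus_{A\subset\n}W_A$ is \emph{localized} if $W_A\cap\ker E_A=\{0\}$ for all $A$ and $W_A\subset\ker E_B$ whenever $B\not\supset A$. It has \emph{orthogonal scales} if $W_A\perp W_B$ whenever $|A|\neq|B|$. A \emph{localized basis} is a union of bases of the spaces of a localized decomposition.
\end{definition}

The next lemma holds for any reference measure that is positive on $\Gamma(\n)$.

\begin{lemma}\label{lem:dual}
Let $(W_A)$ be a localized decomposition and let $\tilde W_A=(\bigoplus_{C\ne A}W_C)^\perp$. For every $B\subset\n$,
\[
\ker E_B=\bigoplus_{A\not\subset B}W_A\qquad\text{and}\qquad F_B=\bigoplus_{A\subset B}\tilde W_A.
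\]
\end{lemma}

\begin{proof}
By definition, $W_A\subset\ker E_B$ for $A\not\subset B$. Let $f=\sum_{A\subset B}f_A$ be nonzero, with $f_A\in W_A$, and take $A$ minimal with $f_A\ne0$. Then $E_AE_Bf=E_Af=E_Af_A\ne0$. This proves the first identity. The second follows by taking orthogonal complements.
\end{proof}

\subsection{Measuring stability}

A marginal determines the marginals on smaller sets, so we assume that a \emph{design} $\cA$ is a nonempty family of subsets of $\n$ that is closed under taking subsets. The complete design of scale $k$ is $\cA_k=\{A\subset\n:|A|\le k\}$. We set
\[
V_\cA=\sum_{A\in\cA}F_A=\Big(\bigcap_{A\in\cA}\ker E_A\Big)^\perp .
\]
Among all functions with given marginals on $\cA$, the one of least norm is the only one in $V_\cA$. So $V_\cA$ is a copy of the space of observable marginals. Our lower bounds will hold for the following class of representations, which allows redundancy.

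\begin{definition}
A \emph{localized system} for $\cA$ is a finite family of triples $(A_i,\psi_i,\tilde\psi_i)$ with $A_i\in\cA$, $\psi_i\in V_\cA$ and $\tilde\psi_i\in F_{A_i}$, such that $E_B\psi_i=0$ for all $B\in\cA$ with $B\not\supset A_i$, and
\[
f=\sum_i\ip f{\tilde\psi_i}\psi_i\qquad\text{for all }f\in V_\cA .
\]
Its \emph{distortion} is $b\tilde b$, where $b$ and $\tilde b$ are the smallest constants such that $\sum_i\ip f{\psi_i}^2\le b\|f\|^2$ and $\sum_i\ip f{\tilde\psi_i}^2\le\tilde b\|f\|^2$ on $V_\cA$. We denote by $\kappa^*(\cA)$ the infimum of the distortions of all localized systems for $\cA$.
\end{definition}

If $(\psi_i)$ is a basis of $V_\cA$, then $(\tilde\psi_i)$ is its dual basis and the two Gram matrices are inverse to each other. The distortion is then their common condition number.

Let $\Psi=(\psi_i)$ be a localized basis of $L$ with $\psi_i\in W_{A_i}$, and let $(\tilde\psi_i)$ be its dual basis. By lemma \ref{lem:dual}, $\tilde\psi_i\in F_{A_i}$, and the $\tilde\psi_i$ with $A_i\in\cA$ form a basis of $V_\cA$. Together with the projections of the corresponding $\psi_i$ onto $V_\cA$, they form a localized system for $\cA$. We denote its distortion by $\kappa_\cA(\Psi)$. For $\cA=\cA_n$ this is the distortion of $\Psi$ itself.

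\section{The multiresolution decomposition}\label{sec:dec}

\subsection{Orthogonality of scales}

As in \cite{CJS14}, the information specific to $A$ is described by
\[
H_A=\{x\in F_A\;:\;E_{A\setminus\{b\}}x=0\text{ for all }b\in A\},
\]
the orthogonal complement in $F_A$ of $\sum_{B\subsetneq A}F_B$. Thus $H_\emptyset$ consists of the constants and $H_{\{a\}}=\{0\}$. By induction, $F_B=\sum_{A\subset B}H_A$. Let $P_A$ be the orthogonal projection onto $H_A$. The construction rests on one identity.

\begin{lemma}[Exchange relation]\label{lem:exchange}
Let $b\in A$, and let $B$ contain $A\setminus\{b\}$ but not $b$. For $f\in F_A$,
\[
(|B|+\alpha)\,E_Bf=(|A|-1+\alpha)\,E_{A\setminus\{b\}}f+\sum_{a\in B\setminus A}(a\,b)f .
\]
\end{lemma}

\begin{proof}
Fix $\sigma$, and let $\pi=\sigma_{|B}$ and $\pi'=\sigma_{|A\setminus\{b\}}$. The left side, evaluated at $\sigma$, is the weighted sum of the values of $f$ over all the slots of $\pi$ in which $b$ can be inserted. Each slot of $\pi$, and each item of $B\setminus A$, lies in one slot of $\pi'$. The value of $f$ depends only on the slot of $\pi'$ that receives $b$.

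Consider a slot of $\pi'$ that contains $t$ items of $B\setminus A$. If it is a block of size $s$, it corresponds to one block of $\pi$, of weight $(s-\alpha)+t$. If it is a gap and the $t$ items form $q$ blocks, the corresponding slots of $\pi$ have total weight $(t-q\alpha)+(q+1)\alpha=\alpha+t$. In both cases we obtain the weight in $\pi'$ plus $t$. The weights in $\pi'$ give the first term on the right. Each item $a\in B\setminus A$ contributes in addition the value of $f$ with $b$ in the slot of $a$, which is $((a\,b)f)(\sigma)$.
\end{proof}

\begin{proposition}\label{prop:scales}
If $|B|<|A|$, then $E_BH_A=\{0\}$. Consequently the spaces $W^j=\sum_{|A|=j}H_A$ are mutually orthogonal, and $L=\bigoplus_{j=0}^nW^j$.
\end{proposition}

\begin{proof}
We use induction on $|A\setminus B|\ge1$. Let $x\in H_A$, $b\in A\setminus B$ and $D=(A\cup B)\setminus\{b\}$. By lemma \ref{lem:exchange},
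\[
E_Bx=E_BE_Dx=\frac1{|D|+\alpha}\sum_{a\in B\setminus A}E_B\,(a\,b)x .
\]
If $|A\setminus B|=1$, then $B\subset A$ and the sum is empty. Otherwise $(a\,b)x\in H_{A'}$, where $|A'|=|A|$ and $|A'\setminus B|=|A\setminus B|-1$, so every term vanishes.
\end{proof}

\subsection{The Gram operator of a scale}

The spaces $H_A$ of a given scale are not orthogonal, but their relative position can be computed. Let $\HH^j$ be the external orthogonal direct sum of the $H_A$ with $|A|=j$. The group acts on its elements $\bx=(x_A)$ by $(\tau\bx)_{\tau(A)}=\tau x_A$, and we regard each $H_A$ as a subspace of $\HH^j$. Define
\[
\Sigma:\HH^j\to W^j,\quad \bx\mapsto\sum_Ax_A,\qquad\text{and}\qquad G=\Sigma^*\Sigma .
\]
We have $(\Sigma^*f)_A=P_Af$. Both $\Sigma$ and $G$ commute with $\Sym n$.

\begin{lemma}\label{lem:JM}
For $x\in H_{\set j}$, the following holds in $\HH^j$:
\[
Gx=\prod_{l=j+1}^n\frac{j+\alpha+J_l}{l-1+\alpha}\;x .
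\]
\end{lemma}

\begin{proof}
For $j\le l\le n$, let $\by^l\in\HH^j$ have component $P_Bx$ at $B\subset\set l$ and $0$ elsewhere. Then $\by^j=x$ and $\by^n=Gx$. It suffices to prove that $(l-1+\alpha)\by^l=(j+\alpha+J_l)\by^{l-1}$ for $l>j$. We compare the components at a set $B$. Both vanish unless $B\subset\set l$.

If $B\subset\set{l-1}$, the only transpositions $(a\,l)$ that contribute are the $l-1-j$ ones with $a\notin B$, and they act trivially on $H_B$. Both sides then equal $(l-1+\alpha)P_Bx$.

If $l\in B\subset\set l$, pair the right side with an arbitrary $z\in H_B$. By lemma \ref{lem:exchange} the result is
\[
\sum_{a\in\set{l-1}\setminus B}\ip x{(a\,l)z}=(l-1+\alpha)\ip x{E_{\set{l-1}}z}=(l-1+\alpha)\ip xz ,
\]
because $x\in F_{\set{l-1}}$. This is the pairing of the left side with $z$.
\end{proof}

Let $U\subset H_{\set j}$ be an irreducible representation of $\Sym j$, isomorphic to $S^\mu$. Its translates span a subspace $\UU=\bigoplus_{|A|=j}U_A$ of $\HH^j$, with $U_A\subset H_A$, and $\HH^j$ is an orthogonal sum of such subspaces. By Pieri's rule, $\UU$ contains one copy of $S^\lambda$ for each $\lambda\vdash n$ such that $\lambda/\mu$ is a horizontal strip, and nothing else.

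\begin{proposition}[Spectrum of $G$]\label{prop:spectrum}
The operator $G$ acts on the copy of $S^\lambda$ in $\UU$ as the scalar
\[
g(\lambda/\mu)=\frac1{(j+\alpha)_{n-j}}\prod_{\square\in\lambda/\mu}\big(j+\alpha+c(\square)\big).
\]
For fixed $\mu$, the smallest and the largest of these numbers are
\begin{equation}\label{eq:extreme}
g_-(\mu)=\prod_{i=1}^{n-j}\Big(1-\frac{\mu'_i}{j+\alpha+i-1}\Big)\ \ge\ \frac\alpha{j+\alpha}
\qquad\text{and}\qquad
g_+(\mu)=\frac{(n+\alpha)_{\mu_1}}{(j+\alpha)_{\mu_1}} .
\end{equation}
In particular $G$ is invertible and $\Sigma$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $p_\lambda$ be the central idempotent of $\lambda$, and let $x\in U$. The vector $p_\lambda x$ is of type $\lambda$ for $\Sym n$ and of type $\mu$ for $\Sym j$. It is therefore a combination of Young vectors whose tableaux have $j+1,\dots,n$ in $\lambda/\mu$. The product in lemma \ref{lem:JM} acts on each of them as $g(\lambda/\mu)$. Since $p_\lambda$ commutes with $G$ and with this product, $Gp_\lambda x=g(\lambda/\mu)p_\lambda x$. The translates of the vectors $p_\lambda x$ span $p_\lambda\UU$, which proves the first claim.

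A box added to $\mu$ in column $i$ has content $i-1-\mu'_i$. This is at least $-j$ and increases with $i$. A horizontal strip uses $n-j$ distinct columns, and those beyond $\mu_1$ are consecutive from $\mu_1+1$. So the product is smallest for the columns $1,\dots,n-j$ and largest for the columns $\mu_1+1,\dots,\mu_1+n-j$, and both choices are horizontal strips. This gives the two formulas. Finally $g_-(\mu)\ge1-\sum_i\mu'_i/(j+\alpha)=\alpha/(j+\alpha)$.
\end{proof}

\subsection{The decomposition of $L$}

\begin{definition}
For $x\in H_A$ we set $\Lambda_Ax=\Sigma G^{-1}x$, and we define $W_A=\Lambda_A(H_A)$.
\end{definition}

\begin{theorem}[Multiresolution decomposition]\label{thm:decomposition}
Let $0<\alpha\le1$.
\begin{enumerate}
\item The spaces $W_A$ form a localized decomposition of $L$ with orthogonal scales, and there is no other such decomposition.
\item If $|A|=j$, then $\dim W_A=\sum_{i=0}^j(-1)^{j-i}\binom ji|\Gamma(\set i)|$.
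\item The component of $f\in L$ in $W_A$ is $\Lambda_AP_Af$, and
\[
\|f\|^2\le\sum_{A\subset\n}\Big(1+\frac{|A|}\alpha\Big)\|P_Af\|^2 .
\]
\item One has $\tau\Lambda_A=\Lambda_{\tau(A)}\tau$ for $\tau\in\Sym n$. The operators $j+\alpha+J_l$ are invertible on $W^j$, and
\[
\Lambda_{\set j}\,x=\prod_{l=j+1}^n(l-1+\alpha)\,(j+\alpha+J_l)^{-1}\,x\qquad\text{for }x\in H_{\set j}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Sigma G^{-1}$ is an isomorphism from $\HH^j$ to $W^j$, we have $W^j=\bigoplus_{|A|=j}W_A$. Proposition \ref{prop:scales} then gives a decomposition of $L$ with orthogonal scales.

Let $x\in H_A$ and $f=\Lambda_Ax$. We have $\Sigma^*f=x$, and $f$ is orthogonal to the other scales. Hence
\begin{equation}\label{eq:biorth}
P_A\Lambda_Ax=x\qquad\text{and}\qquad P_C\Lambda_Ax=0\quad\text{for }C\ne A .
\end{equation}
As $F_B=\sum_{C\subset B}H_C$, it follows that $E_Bf=0$ for $B\not\supset A$ and that $E_Af=x$. The decomposition is therefore localized.

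Equation \eqref{eq:biorth} also shows that the component in $W_A$ of any $f\in L$ is $\Lambda_AP_Af$. The component of $f$ in $W^j$ is thus $\Sigma G^{-1}\bx$ with $\bx=(P_Af)_{|A|=j}$. Its squared norm is $\ip{G^{-1}\bx}\bx\le(1+j/\alpha)\|\bx\|^2$, by \eqref{eq:extreme}. This proves 3.

Let $(W'_A)$ be any localized decomposition with orthogonal scales. By lemma \ref{lem:dual},
\[
\bigoplus_{|A|>j}W'_A=\bigcap_{|B|\le j}\ker E_B=\bigoplus_{i>j}W^i\qquad\text{for all }j,
\]
so $\bigoplus_{|A|=j}W'_A=W^j$ by orthogonality. An element $f$ of $W'_A$ then satisfies $P_Cf=0$ for all $C\ne A$, whence $f\in W_A$ by 3. Both sums are equal to $L$, so $W'_A=W_A$. This completes the proof of 1.

The sum of the $H_A$'s is direct, so $|\Gamma(B)|=\sum_{A\subset B}\dim H_A$. M\"obius inversion gives 2.

The shapes occurring in $\HH^j$ have at most $j+1$ rows, so the eigenvalues of $J_l$ on this space are at least $-j$. The product $\Pi$ of lemma \ref{lem:JM} is therefore invertible. It commutes with $G$, so $Gx=\Pi x$ implies $G^{-1}x=\Pi^{-1}x$. Statement 4 follows because $\Sigma$ and $G$ commute with the group.
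\end{proof}

For $\alpha=1$, the dimensions are the derangement numbers $D_j$. With ties they are $1,0,2,6,38,\dots$ for $j=0,1,2,3,4,\dots$. By lemma \ref{lem:dual}, for every design we recover the identity $L=\big(\bigcap_{A\in\cA}\ker E_A\big)\oplus\bigoplus_{A\in\cA}W_A$ proved in \cite{CJS14} for the original spaces.

\begin{example}
Let $\alpha=1$, and let $\delta$ be the rank of $b$ minus the rank of $a$. The space $H_{\{a,b\}}$ is spanned by $\operatorname{sign}\delta$, and
\[
\Lambda_{\{a,b\}}(\operatorname{sign}\delta)=3\operatorname{sign}\delta-\frac{6\,\delta}{n+1}.
\]
The corresponding wavelet of \cite{CJS14} is $\operatorname{sign}\delta$ restricted to the event $|\delta|=1$.
\end{example}

\subsection{The choice of the reference measure}

For strict rankings, the uniform measure is the only one that is invariant under relabeling. With ties there are many invariant measures, and \eqref{eq:nu} may look like a convenient special case. It is in fact forced.

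\begin{theorem}\label{thm:measures}
For each $n\ge1$, let $\nu_n$ be a probability distribution that is positive on all rankings with ties of $\n$ and invariant under relabeling. Assume that $\nu_n$ is the marginal of $\nu_{n+1}$. Then $L^2(\nu_n)$ has a localized decomposition with orthogonal scales for every $n$ if and only if the $\nu_n$ are given by \eqref{eq:nu} for some $\alpha\in(0,1)$.
\end{theorem}

Sufficiency is theorem \ref{thm:decomposition}. Necessity is proved in the Appendix.

\section{The wavelet basis}\label{sec:basis}

\subsection{An orthonormal basis of $H_A$ for strict rankings}

In this subsection $\alpha=1$. It is enough to treat $A=\set k$ with $k\ge2$, since other subsets are obtained by relabeling. We identify a strict ranking $\pi_1\cdots\pi_k$ with the permutation $i\mapsto\pi_i$. Let $(v_T)$ be Young's orthonormal basis of $S^\mu$, let $t_i=(i\ \,i+1)$, and set
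\[
\Theta_k=\sum_{i=1}^kt_{k-1}\cdots t_i=1+t_{k-1}\Theta_{k-1},\qquad \Theta_k^*=\sum_{i=1}^kt_i\cdots t_{k-1},
\]
where the terms with $i=k$ equal $1$. Right multiplication by $t_{k-1}\cdots t_i$ moves the last item of a ranking to position $i$. The following identity is a variant of the recursion of \cite{ABCCL}. A proof is included in the Appendix.

\begin{lemma}\label{lem:theta}
For $k\ge2$, $\ \Theta_k\Theta_k^*=\Theta_{k-1}^*t_{k-1}\Theta_{k-1}+k+J_k$.
\end{lemma}

A \emph{desarrangement tableau} is a standard Young tableau for which the largest $r$ such that $1,\dots,r$ all lie in the first column is even.

\begin{algorithm}\label{alg}
The input is a desarrangement tableau $Q$ of shape $\mu\vdash k$. The output is a vector $w_Q\in S^\mu$.
\begin{enumerate}
\item If $Q$ is a single column, return $w_Q=v_Q$.
\item Otherwise, let $c$ be the content of the box containing $k$. Removing this box leaves a desarrangement tableau $Q'$. Regard $w_{Q'}$ as a vector of $S^\mu$ by the branching rule, and return
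\[
w_Q=\sqrt{\frac{k+c}{k+c-1}}\,\Big(w_{Q'}-\frac1{k+c}\,\Theta_k^*\,w_{Q'}\Big).
\]
\end{enumerate}
\end{algorithm}

In step 2 we have $k+c\ge2$, because $c=1-k$ occurs only for a single column.

\begin{theorem}\label{thm:onb}
The functions
\[
e_{T,Q}(\pi)=\sqrt{d_\mu}\,\ip{v_T}{\pi w_Q},
\]
where $\mu\vdash k$, $T$ is a standard tableau of shape $\mu$ and $Q$ is a desarrangement tableau of shape $\mu$, form an orthonormal basis of $H_{\set k}$. For fixed $Q$ they span a copy of $S^\mu$.
\end{theorem}

\begin{proof}
We prove by induction that $\Theta_kw_Q=0$ and that the $w_Q$ of a given shape are orthonormal. If $Q$ is a column, then $k$ is even, and $\Theta_k$ acts on the sign representation as $\sum_i(-1)^{k-i}=0$.

Otherwise $\Theta_{k-1}w_{Q'}=0$ and $J_kw_{Q'}=c\,w_{Q'}$. Hence $\Theta_kw_{Q'}=w_{Q'}$, and lemma \ref{lem:theta} gives $\Theta_k\Theta_k^*w_{Q'}=(k+c)w_{Q'}$. Therefore $\Theta_kw_Q=0$. Let $R$ be a desarrangement tableau of the same shape as $Q$, with $k$ in a box of content $\bar c$. Since $w_R$ is orthogonal to the image of $\Theta_k^*$,
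\[
\ip{w_Q}{w_R}=\sqrt{\frac{k+c}{k+c-1}}\,\ip{w_{Q'}}{w_R}
=\sqrt{\frac{k+c}{k+c-1}}\sqrt{\frac{k+\bar c}{k+\bar c-1}}\,\Big(1-\frac1{k+\bar c}\Big)\ip{w_{Q'}}{w_{R'}} .
\]
The last inner product is $0$ for $Q\ne R$, by induction and the orthogonality of the branching rule. For $Q=R$ the whole expression is $1$.

By Schur's orthogonality relations, the $e_{T,Q}$ are orthonormal. If $a$ is the last item of $\pi$, then $E_{\set k\setminus\{a\}}e_{T,Q}$ takes at $\pi$ the value $k^{-1}\sqrt{d_\mu}\,\ip{v_T}{\pi\Theta_kw_Q}=0$. Every ranking of $\set k\setminus\{a\}$ is induced by such a $\pi$, so $e_{T,Q}\in H_{\set k}$. Relabeling acts on these functions through $v_T$, which gives the last claim.

It remains to count the number $N_k$ of pairs $(T,Q)$. The desarrangement tableaux of size $k$ are obtained by adding a box to those of size $k-1$, except that the column must be removed from the list if $k$ is odd and added to it if $k$ is even. Adding a box to $\eta\vdash k-1$ in all possible ways gives shapes of total dimension $kd_\eta$. So $N_k=kN_{k-1}+(-1)^k$ with $N_1=0$, and $N_k=D_k=\dim H_{\set k}$.
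\end{proof}

\subsection{The basis of $L$ and its optimality}

We return to a general $\alpha\in(0,1]$. For each $A$, choose an orthonormal basis $\mathcal E_A$ of $H_A$ in which every vector $e$ lies in an isotypic component for the permutations of $A$. Denote its type by $\mu(e)$. For $\alpha=1$ we take the basis of theorem \ref{thm:onb}. The \emph{wavelet basis} $\Psi$ and its dual basis are
\[
\psi_e=g_-(\mu(e))^{1/2}\,\Lambda_Ae,\qquad\tilde\psi_e=g_-(\mu(e))^{-1/2}\,e\qquad(A\subset\n,\ e\in\mathcal E_A).
\]
They are dual by \eqref{eq:biorth}. The Gram matrix of the $\tilde\psi_e$ is block diagonal, with one block for each type $\mu$. This block is the matrix of $G/g_-(\mu)$ on the sum of the spaces $\UU$ of type $\mu$. By proposition \ref{prop:spectrum}, its extreme eigenvalues are
\begin{equation}\label{eq:rho}
1\qquad\text{and}\qquad\rho(\mu):=g_+(\mu)/g_-(\mu).
\end{equation}

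To show that nothing better exists, we reduce an arbitrary localized system to two quadratic forms at a single scale. Let $\HH^j_\cA\subset\HH^j$ be the sum of the $H_A$ with $A\in\cA$ and $|A|=j$, and let $G_\cA$ be the compression of $G$ to this subspace.

\begin{lemma}\label{lem:forms}
Given a localized system for $\cA$ with constants $b$ and $\tilde b$, define on $\HH^j_\cA$
\[
q(\bx)=\sum_{i:\,|A_i|=j}\ip{x_{A_i}}{\psi_i}^2\qquad\text{and}\qquad\tilde q(\bx)=\sum_{i:\,|A_i|=j}\ip{x_{A_i}}{\tilde\psi_i}^2 .
\]
These forms are block diagonal, that is, $q(\bx)=\sum_Aq(x_A)$ and $\tilde q(\bx)=\sum_A\tilde q(x_A)$. Moreover
\begin{equation}\label{eq:forms}
q(\bx)\le b\,\ip{G_\cA\bx}\bx,\qquad\tilde q(\bx)\le\tilde b\,\ip{G_\cA^{-1}\bx}\bx,\qquad\|\bx\|^2\le\sqrt{q(\bx)\,\tilde q(\bx)} .
\end{equation}
\end{lemma}

\begin{proof}
Block diagonality is clear. Let $|A_i|=j$. The function $\psi_i$ is orthogonal to $F_C$ for every other set $C\in\cA$ of size $j$, so $\ip{\Sigma\bx}{\psi_i}=\ip{x_{A_i}}{\psi_i}$. The definition of $b$, applied to $\Sigma\bx$, gives the first inequality.

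The function $f=\Sigma G_\cA^{-1}\bx$ lies in $V_\cA\cap W^j$ and has squared norm $\ip{G_\cA^{-1}\bx}\bx$. For $A\in\cA$ of size $j$, it satisfies $E_Af=P_Af=x_A$. Hence $\ip f{\tilde\psi_i}=\ip{x_{A_i}}{\tilde\psi_i}$ when $|A_i|=j$, which gives the second inequality.

The reconstruction formula gives $\|x_A\|^2=\sum_i\ip{x_A}{\tilde\psi_i}\ip{\psi_i}{x_A}$. The second factor vanishes unless $A_i\subset A$, and the first vanishes if $A_i\subsetneq A$. Only the terms with $A_i=A$ remain. Summing over $A$ and applying the Cauchy--Schwarz inequality gives the third inequality.
\end{proof}

\begin{theorem}[Optimal distortion]\label{thm:optimal}
For $k\le n$,
\[
\kappa_{\cA_k}(\Psi)=\kappa^*(\cA_k)=\max\{\rho(\mu)\;:\;S^\mu\text{ occurs in }H_{\set j}\text{ for some }j\le k\}.
\]
For $n\ge3$ and $k\ge2$, this number equals \eqref{eq:strict} if $\alpha=1$, and it equals
\begin{equation}\label{eq:ties}
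\max_{1\le a\le k}\frac{(n+\alpha)_a}{(a-1+\alpha)_a}
\end{equation}
if $\alpha<1$. As $n\to\infty$,
\[
\kappa^*(\cA_n)\sim\sqrt{2/3}\,(4/3)^n\quad\text{if }\alpha=1,\qquad
\kappa^*(\cA_n)\sim2\,(2/3)^{\alpha-1/2}\,(4/3)^n\quad\text{if }\alpha<1 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:rho}, $\kappa_{\cA_k}(\Psi)$ is the stated maximum of $\rho$. Consider any localized system for $\cA_k$, a scale $j\le k$, and an irreducible $U\subset H_{\set j}$ of type $\mu$. Here $\HH^j_\cA=\HH^j$ and $G_\cA=G$. Replace $q$ and $\tilde q$ by their averages over $\Sym n$. The averages are still block diagonal. They still satisfy \eqref{eq:forms}: for the first two inequalities because $G$ commutes with the group, and for the third by Cauchy--Schwarz.

On $U$, the averaged forms are invariant under $\Sym j$. By Schur's lemma they equal $\gamma\|\cdot\|^2$ and $\tilde\gamma\|\cdot\|^2$ for some constants $\gamma$ and $\tilde\gamma$. By invariance and block diagonality, the same is true on all of $\UU$. Now $\UU$ contains eigenvectors of $G$ for both $g_-(\mu)$ and $g_+(\mu)$. So \eqref{eq:forms} gives
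\[
\gamma\le b\,g_-(\mu),\qquad\tilde\gamma\le\tilde b/g_+(\mu),\qquad\gamma\tilde\gamma\ge1 ,
\]
and therefore $b\tilde b\ge\rho(\mu)$. The maximum of $\rho$ is evaluated in the Appendix.
\end{proof}

For fixed $k\ge2$, the optimal distortion thus grows like $n^{k-1}$ without ties and like $n^k$ with ties. It is at least $n+1$ for $n\ge3$, so an orthonormal localized basis is impossible.

\begin{remark}
The distortion controls nonlinear approximation. Let $f_N$ be obtained by keeping the $N$ largest wavelet coefficients of $f\in V_\cA$, and let $h$ be any combination of $N$ wavelets of the system induced by $\Psi$. Then $\|f-f_N\|^2\le b\sum_e\ip{f-h}{\tilde\psi_e}^2\le\kappa_\cA(\Psi)\|f-h\|^2$.
\end{remark}

\subsection{Arbitrary observation designs}

A general design has no symmetry, and the best system depends on it. The basis $\Psi$, which does not, is nevertheless nearly optimal. Let $\beta(\cA)$ be the largest eigenvalue of $\sum_{A\in\cA}P_A$.

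\begin{theorem}\label{thm:designs}
For every design $\cA$ whose sets have at most $k$ items,
\[
\beta(\cA)\le\kappa^*(\cA)\le\kappa_\cA(\Psi)\le\Big(1+\frac k\alpha\Big)\beta(\cA).
\]
\end{theorem}

\begin{proof}
The Gram matrix of the $\tilde\psi_e$ attached to $\cA$ is a principal submatrix of the full one, so its eigenvalues are at least $1$. By \eqref{eq:extreme},
\[
\sum_{A\in\cA}\sum_{e\in\mathcal E_A}\ip f{\tilde\psi_e}^2\le(1+k/\alpha)\sum_{A\in\cA}\|P_Af\|^2\le(1+k/\alpha)\,\beta(\cA)\,\|f\|^2 .
\]
This proves the upper bound.

By proposition \ref{prop:scales}, $\beta(\cA)$ is an eigenvalue of $G_\cA$ at some scale $j$. Let $\bx$ be a corresponding unit eigenvector, and apply lemma \ref{lem:forms} to any localized system. The diagonal blocks of $G_\cA$ are identities, so $q(\bx)=\sum_Aq(x_A)\le b$. Also $\tilde q(\bx)\le\tilde b/\beta(\cA)$. Hence $1\le b\tilde b/\beta(\cA)$.
\end{proof}

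For strict rankings, $\beta(\cA)$ can be read off the design. The proof is in the Appendix.

\begin{proposition}\label{prop:degree}
Let $\alpha=1$, and let $k\ge2$ be the largest size of a set in $\cA$. Let $\Delta_j$ be the largest number of sets of size $j$ in $\cA$ that contain a common item. Then
\[
\max_{2\le j\le k}\Delta_j\Big/\binom{2j-1}j\ \le\ \beta(\cA)\ \le\ \max_{2\le j\le k}\Delta_j .
\]
\end{proposition}

One may also measure a family of marginals by the sum of their squared norms. The distortion then has a bound that depends neither on $n$ nor on the design.

\begin{corollary}
Let $K_k$ be the value of $\kappa^*(\cA_n)$ for $n=k$. Given weights $w_B\ge0$ on the sets of size at most $k$, there are weights $\omega_e\ge0$ such that, for all $f\in L$,
\[
\sum_Bw_B\|E_Bf\|^2\le\sum_e\omega_e\ip fe^2\le K_k\sum_Bw_B\|E_Bf\|^2 .
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:rho} to $E_Bf$, with $B$ in the role of $\n$. The bases $\mathcal E_A$ for $A\subset B$ are unchanged, and $\ip{E_Bf}e=\ip fe$ for their elements. By \eqref{eq:extreme}, $\rho(\mu)$ is nondecreasing in the number of items, so $K_{|B|}\le K_k$. Multiply by $w_B$ and sum over $B$.
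\end{proof}

\subsection{Comparison with the original decomposition, and fast transform}

In this subsection $\alpha=1$. The space attached in \cite{CJS14} to a set $A$ of size $j\ge2$ consists of the functions $y\,\mathbf 1_{\mathcal C_A}$, where $y\in H_A$ and $\mathcal C_A$ is the event that the items of $A$ have consecutive ranks.

\begin{proposition}\label{prop:old}
Every basis of $L$ adapted to the decomposition of \cite{CJS14} has distortion at least
\[
\max_{2\le j\le n}\frac1{n-j+1}\binom{n+j-1}{2j-1}\ \ge\ \frac{\mathrm{Fib}_{2n}-n}{n^2},
\]
where $\mathrm{Fib}_{2n}\sim\varphi^{2n}/\sqrt5$ is a Fibonacci number.
\end{proposition}

\begin{proof}
Let $\kappa$ be the distortion of such a basis, and let $f_A$ denote the components of $f$ in that decomposition. Using the upper Riesz bound for each $f_A$ and the lower one for $f$, we get $\sum_A\|f_A\|^2\le\kappa\|f\|^2$.

The shape $(j-1,1)$ occurs in $H_{\set j}$, by theorem \ref{thm:onb}. So $G$ has a unit eigenvector $\bx\in\HH^j$ with eigenvalue
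\[
g=g_+((j-1,1))=\frac{(n+j-1)!\,j!}{n!\,(2j-1)!}.
\]
Take $f=\Sigma G^{-1}\bx$, so that $\|f\|^2=1/g$. Its marginals of size less than $j$ vanish, so $f_A=0$ for $|A|<j$ by lemma \ref{lem:dual}. For $|A|=j$ it follows that $E_Af_A=E_Af=x_A$. The event $\mathcal C_A$ is independent of the ranking induced on $A$ and has probability $p=j!\,(n-j+1)!/n!$. Hence $f_A=x_A\mathbf 1_{\mathcal C_A}/p$ and $\|f_A\|^2=\|x_A\|^2/p$. We obtain $\kappa\ge g/p$, which is the first bound. The second follows from $\sum_{j=1}^n\binom{n+j-1}{2j-1}=\mathrm{Fib}_{2n}$.
\end{proof}

\begin{example}
For $n=10$, the distortion of $\Psi$ is $286/15<19.1$. That of any basis adapted to the original decomposition exceeds $333$.
\end{example}

The new wavelets do not have the small supports of the original ones, but the transform remains fast. We count arithmetic operations, treating the numerical constants as precomputed. The proof is in the Appendix.

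\begin{proposition}\label{prop:fast}
The wavelet coefficients attached to a set $A$ of size $k$ can be computed from the marginal on $A$ in $O(k^2\,k!)$ operations. All the coefficients of $f\in L$ can be computed in $O(n^2\,n!)$ operations, and $f$ can be recovered from them in $O(n^3\,n!)$ operations.
\end{proposition}

\section{Conclusion and perspectives}\label{sec:conclusion}

Localization on subsets of items is compatible with orthogonality between scales, in exactly one way, and it is incompatible with full orthogonality. Theorem \ref{thm:optimal} gives the exact cost of this incompatibility, with or without ties.

Three questions are left open. We do not know whether the factor $1+k/\alpha$ in theorem \ref{thm:designs} can be made independent of $k$ for some fixed basis. With ties, the optimal basis requires orthonormal bases of the isotypic components of $H_A$, which we obtain only by linear algebra; we have no analogue of algorithm \ref{alg} or of the fast transform. Finally, our ties express true indifference. Ties produced by censoring an underlying strict ranking, as in top-$k$ lists, lead to other marginal operators and are not treated here.

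\section{Appendix}

\subsection{Background on the symmetric group}

The first three facts below can be found in \cite{CST}.

\emph{Young's orthogonal form.} The real representation $S^\lambda$, $\lambda\vdash n$, is orthogonal and has an orthonormal basis $(v_T)$ indexed by the standard tableaux of shape $\lambda$. Each $t_iv_T$ is a combination of at most two basis vectors. The element $J_l$ multiplies $v_T$ by the content of the box of $T$ that contains $l$. The $v_T$ whose entries $1,\dots,j$ fill a shape $\mu$ span the $\mu$-isotypic component for $\Sym j$. For $j=n-1$, deleting $n$ identifies this component with $S^\mu$; this is the branching rule.

\emph{Pieri's rule.} For $\mu\vdash j$, the representation induced from $S^\mu\otimes\mathrm{triv}$, from $\Sym j\times\Sym{n-j}$ to $\Sym n$, is the sum, without multiplicities, of the $S^\lambda$ such that $\lambda/\mu$ is a horizontal strip. The latter means that $\lambda$ is obtained from $\mu$ by adding at most one box in each column.

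\emph{Schur's orthogonality relations.} The functions $\pi\mapsto\sqrt{d_\lambda}\,\ip v{\pi w}$, where $\lambda\vdash n$ and $v$ and $w$ range over two orthonormal bases of $S^\lambda$, form an orthonormal basis for the uniform probability on $\Sym n$.

\emph{Fast Fourier transform} \cite{Mas}. The matrices $\sum_\pi f(\pi)\pi$ in Young's orthogonal form, for all $\lambda\vdash n$, can be computed in $O(n^2\,n!)$ operations. Running a linear algorithm backwards computes the transposed map at the same order of cost, so this bound also holds for the inverse transform.

\subsection{Technical proofs}

\begin{proof}[Proof of theorem \ref{thm:measures}, necessity]
For a composition $s=(s_1,\dots,s_r)$ of $m$, let $p(s)$ be the probability of one ranking with these block sizes. Let $l_i=s_1+\dots+s_{i-1}$, and let $N=\sum_i\binom{s_i}2$ be the number of tied pairs. Write $s+\epsilon_i$ for the composition in which $s_i$ is increased by one. Given such a ranking of $\set m$, let $\mathsf j_i(s)=p(s+\epsilon_i)/p(s)$ be the probability that item $m+1$ joins block $i$. Let $\mathsf b_i(s)$ be the probability that it is ranked strictly before block $i$.

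\emph{Step 1: for each $m$, $\mathsf j_i(s)$ and $\mathsf b_i(s)$ are affine functions of $(s_i,l_i,N)$.} Take a localized decomposition with orthogonal scales on $m+1$ items. The dual space $\tilde W_A$ is contained in $\bigoplus_{|C|=|A|}W_C$, so the dual decomposition also has orthogonal scales. Fix $a\in\set m$ and $h\in F_{\{a,m+1\}}$. By lemma \ref{lem:dual}, $h$ is orthogonal to $\tilde W_A$ for $|A|\ge3$. Hence $E_{\set m}h$ lies in the sum of the $\tilde W_A$ with $A\subset\set m$ and $|A|\le2$. It is thus a sum of functions of the rankings on pairs.

It is also invariant under the permutations of $\set m\setminus\{a\}$. Averaging over them shows that it is an affine function of the number of items tied with $a$, the number of items before $a$, and $N$. Apply this to the indicators that $m+1$ is tied with $a$ and that $m+1$ is before $a$.

\emph{Step 2: there are $u,v$ and $c_m>0$ such that $\mathsf j_i(s)=c_m(u+vs_i)$ for all $m\ge19$.} Write $\mathsf j_i(s)=u+vs_i+yl_i+wN$ at size $m\ge18$, and use the letters $U,V,Y,W$ for the coefficients at size $m+1$. Take $s=(l,x,t,x',s_5,s_6)$ and $l'=l+x+t$. Computing $p(s+\epsilon_2+\epsilon_4)/p(s)$ in two ways gives
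\begin{multline*}
(u+vx+yl+wN)\big(U+Vx'+Y(l'+1)+W(N+x)\big)\\=(u+vx'+yl'+wN)\big(U+Vx+Yl+W(N+x')\big).
\end{multline*}
Let $l,x,t,x'$ range over $\{1,2,3\}$. For each choice we have $s_5+s_6\ge6$, so $N$ takes at least three values. Both sides have degree at most two. The equality is therefore a polynomial identity in the independent variables $x,x',l,l',N$. Comparing the coefficients of $x^2$, $xl$, $x$, $x'$, $l$, $l'$, $xN$ and $xl'$ yields
\[
vW=yW=vY=yY=0,\quad uV=vU+uW,\quad uY=yU,\quad wV=wW,\quad yV=0 .
\]

Suppose first that $(v,y)\ne(0,0)$. Then $W=Y=0$, and $(U,V)\ne(0,0)$ by positivity. From $yU=yV=0$ we get $y=0$, so $v\ne0$. From $uV=vU$ we get that $V\ne0$ and that $(U,V)$ is proportional to $(u,v)$. Finally $wV=0$ gives $w=0$. The same case then applies at all larger sizes.

Suppose next that $v=y=0$. The first factors on the two sides are equal and nonzero. Canceling them gives $Y=0$ and $V=W$. If $V\ne0$, the first case at size $m+1$ gives $W=0$, a contradiction. So $V=W=Y=0$, and the same case applies at all larger sizes. This proves the claim in both cases.

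\emph{Step 3: identification.} Let $\phi(t)=\prod_{i=1}^{t-1}(u+vi)$, which is positive, and let $z(s)=p(s)/\prod_i\phi(s_i)$. For $m\ge19$ we have $z(s+\epsilon_i)=c_mz(s)$. Two compositions of $m$ with $r$ parts can be enlarged to their componentwise maximum in the same number of steps. So $z(s)=z_{m,r}$ depends only on $m$ and $r$. Each of the $r+1$ gaps therefore receives the new item with the same probability $\gamma_{m,r}=z_{m+1,r+1}/z_{m,r}$. It follows that
\[
\mathsf b_i(s)=c_m\big(vl_i+u(i-1)\big)+i\gamma_{m,r}\qquad\text{and}\qquad c_m(vm+ur)+(r+1)\gamma_{m,r}=1 .
\]
The third block of $(1,1,m-4,2)$ and the second block of $(2,m-4,1,1)$ have the same triple $(s_i,l_i,N)$. By step 1, the first equation gives $\gamma_{m,4}=-uc_m$. The second equation with $r=4$ then gives $c_m(vm-u)=1$, and with general $r$ it gives $\gamma_{m,r}=-uc_m$.

By positivity, $u<0<u+v$. We may thus normalize $v=1$ and $u=-\alpha$ with $0<\alpha<1$. Then $\phi(t)=(1-\alpha)_{t-1}$, and $z_{m+1,r+1}=\alpha c_mz_{m,r}=\alpha z_{m+1,r}$ for $1\le r\le m$. Hence $\nu_{m+1}$ is given by \eqref{eq:nu} for all $m\ge19$. Taking marginals gives the result for the smaller sizes.
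\end{proof}

\begin{proof}[Proof of lemma \ref{lem:theta}]
For $k=2$ both sides equal $2+2t_1$. Let $k\ge3$, and write $t=t_{k-1}$, $u=t_{k-2}$ and $\Theta=\Theta_{k-2}$. Then $\Theta$ commutes with $t$, $\Theta_{k-1}=1+u\Theta$, and $tJ_{k-1}t=J_k-t$. By induction,
\begin{align*}
\Theta_k\Theta_k^*&=1+t\Theta_{k-1}+\Theta_{k-1}^*t+t\,\Theta_{k-1}\Theta_{k-1}^*\,t\\
&=1+(2t+tu\Theta+\Theta^*ut)+(\Theta^*tut\,\Theta+k-1+J_k-t).
\end{align*}
Since $tut=utu$, this equals $(1+\Theta^*u)\,t\,(1+u\Theta)+k+J_k$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{thm:optimal}]
The empty partition has $\rho=1$, and $H_{\set1}=\{0\}$. Let $\mu\vdash j$ with $j\ge2$, and let $a=\mu_1$. By \eqref{eq:extreme},
\[
g_-(\mu)\ge\prod_{i=1}^a\frac{j+\alpha+i-1-\mu'_i}{j+\alpha+i-1},
\]
with equality if $a\le n-j$. If $\mu$ is not a hook, move a box from its last column of height at least $2$ to its first column. This replaces two numerators $x\le y$ by $x-1$ and $y+1$, and so decreases the product. The product is thus smallest for the hook with first row $a$, where it telescopes to $(a-1+\alpha)/(j+a-1+\alpha)$. Therefore
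\begin{equation}\label{eq:r}
\rho(\mu)\le r(a,j):=\frac{(n+\alpha)_a}{(a-1+\alpha)\,(j+\alpha)_{a-1}},
\end{equation}
with equality if $\mu$ is a hook and $a\le n-j$. Note that $r(a,j)$ is nonincreasing in $j$.

\emph{The case $\alpha=1$.} By theorem \ref{thm:onb}, the shape $(j)$ does not occur in $H_{\set j}$, and $(j-1,1)$ does. So $a\le j-1$ and $\rho(\mu)\le R_a:=r(a,a+1)$, which is the term of index $a$ in \eqref{eq:strict}. Moreover $R_a=\rho((a,1))$ whenever $a\le\lfloor(n-1)/2\rfloor$. We have
\[
\frac{R_{a+1}}{R_a}=\frac{n+a+1}{4a+2}\cdot\frac{a(a+2)}{(a+1)^2}.
\]
For $n\ge3$ and $a\ge\lfloor(n-1)/2\rfloor$, we have $n\le2a+2\le3a+1$, so this ratio is less than $1$. The maximum in \eqref{eq:strict} is thus reached at an index where $R_a$ is a value of $\rho$.

\emph{The case $\alpha<1$.} Here $\rho(\mu)\le R'_a:=r(a,a)$, which is the term of index $a$ in \eqref{eq:ties}. The shape $(1,1)$ occurs in $H_{\set2}$, spanned by the sign of the comparison of the two items, and $\rho((1,1))=R'_1$ for $n\ge3$.

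The $\Sym a$-invariant functions in $F_{\set a}=\bigoplus_{A\subset\set a}H_A$ form a space of dimension $2^{a-1}$, the number of compositions of $a$. This dimension is also $\sum_{j\le a}\theta_j$, where $\theta_j$ is the multiplicity of the trivial representation in $H_{\set j}$. So $\theta_a=2^{a-2}>0$ for $a\ge2$, and $R'_a=\rho((a))$ for $2\le a\le\lfloor n/2\rfloor$. We have
\[
\frac{R'_{a+1}}{R'_a}=\frac{(n+a+\alpha)(a-1+\alpha)}{(2a-1+\alpha)(2a+\alpha)}.
\]
For $a\ge\lfloor n/2\rfloor$, that is for $n\le2a+1$, the denominator exceeds the numerator by at least $a^2+1-\alpha>0$. We conclude as before.

\emph{Asymptotics.} In both cases the ratios show that, for $k=n$, the maximum is reached at $a=n/3+O(1)$. For such $a$, Stirling's formula gives
\[
X:=\frac{(n+a)!\,a!}{n!\,(2a)!}\sim\sqrt{2/3}\,(4/3)^n,\qquad R_a\sim X,\qquad R'_a\sim(4/3)^{\alpha-1}\,2^{2-\alpha}X .\qedhere
\]
\end{proof}

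\begin{proof}[Proof of proposition \ref{prop:degree}]
Realize the uniform ranking $\sigma$ as the order of independent uniform variables $X_1,\dots,X_n$ on $[0,1]$. Let $f\in W^j$ with $j\ge2$. Its Hoeffding decomposition \cite{Hoe} is an orthogonal sum $f=\sum_{D\ne\emptyset}f_D$ such that $\mathbb E[f\mid X_a,\,a\in A]=\sum_{D\subset A}f_D$. Hence $\|P_Af\|^2\le\sum_{D\subset A}\|f_D\|^2$. Each nonempty $D$ lies in at most $\Delta_j$ sets of size $j$ in $\cA$, so $\sum_{A\in\cA}\|P_Af\|^2\le\Delta_j\|f\|^2$. The scales are orthogonal and the constants have eigenvalue $1$, which gives the upper bound.

Let $a$ be an item that lies in $\Delta_j$ sets of size $j$. Let $\ell$ be the orthonormal Legendre polynomial of degree $j-1$ on $[0,1]$, whose leading coefficient is $\xi=\sqrt{2j-1}\binom{2j-2}{j-1}$. Set $f=\mathbb E[\ell(X_a)\mid\sigma]$, so that $\|f\|\le1$, and let $A\ni a$ have size $j$.

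If $a$ has rank $r+1$ among $i$ items, the conditional density of $X_a$ is $i\binom{i-1}rx^r(1-x)^{i-1-r}$. For $i<j$ this polynomial is orthogonal to $\ell$. Also $E_Bf=0$ if $a\notin B$, by independence. So $E_Af\in H_A$. For $i=j$, the formula shows that $E_Af$ takes the value $\pm j\binom{j-1}r/\xi$ when $a$ has rank $r+1$ in $A$. Therefore
\[
\|P_Af\|^2=\frac j{\xi^2}\sum_{r=0}^{j-1}\binom{j-1}r^2=\binom{2j-1}j^{-1}.
\]
Summing over the $\Delta_j$ sets $A$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:fast}]
Let $A=\set k$, and let $\hat f(\mu)$ be the Fourier transform of the marginal on $A$. Up to known constants, the coefficients are the numbers $\ip u{w_Q}$, where $u$ ranges over the rows of the matrices $\hat f(\mu)$. If $Q$ is not a column, algorithm \ref{alg} gives
\[
\ip u{w_Q}=\sqrt{\frac{k+c}{k+c-1}}\,\Big\langle u-\frac{\Theta_ku}{k+c},\,w_{Q'}\Big\rangle .
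\]
The recursion $\Theta_ku=u+t_{k-1}\Theta_{k-1}u$ computes $\Theta_ku$ in $O(kd_\mu)$ operations. We then split the vectors according to the branching rule and continue in each block, with the corresponding value of $c$. One row costs $O(k^2d_\mu)$ in all, so all rows cost $O(k^2k!)$. The Fourier transform has the same cost.

To obtain all the marginals, compute the one on $A\ne\n$ from the one on $A\cup\{\min(\n\setminus A)\}$, in $O((|A|+1)!)$ operations. Since $\sum_k\binom nkk!\le3\,n!$, the whole transform costs $O(n^2n!)$.

Conversely, the transposed algorithm recovers the functions $x_A=P_Af$ from the coefficients. By theorem \ref{thm:decomposition}, $f$ is the sum over all scales $j$ of $\Sigma G^{-1}\bx$, where $\bx=(x_A)_{|A|=j}$. Encode $\bx$ as the function
\[
\sigma\mapsto x_{\{\sigma_1,\dots,\sigma_j\}}(\sigma_1\cdots\sigma_j)
\]
on $\Sym n$. This encoding is injective and commutes with relabeling. On $\Gamma(A)$, the isotypic components for relabeling coincide with those for permuting the positions. So the copy of $S^\lambda$ in a space $\UU$ of type $\mu$ is encoded by combinations of the functions $\sigma\mapsto\ip v{\sigma v_T}$, where $T$ has shape $\lambda$ and its entries $1,\dots,j$ fill $\mu$. By proposition \ref{prop:spectrum}, $G^{-1}$ is therefore diagonal in the Fourier domain, and it can be applied with two Fourier transforms on $\Sym n$. The sum $\Sigma$ is computed by reversing the computation of the marginals. Each scale costs $O(n^2n!)$, for a total of $O(n^3n!)$.
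\end{proof}

\end{document}
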